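\documentclass{amsart}
\usepackage{amssymb,mathrsfs,mathtools,enumitem}
\usepackage{hyperref}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\wcO}{\widehat{\mathcal{O}}}
\newcommand{\whD}{\widehat{D}}
\newcommand{\whF}{\widehat{F}}
\newcommand{\whK}{\widehat{K}}
\newcommand{\grp}{\mathfrak{p}}
\newcommand{\grn}{\mathfrak{n}}
\newcommand{\grd}{\mathfrak{d}}
\newcommand{\grB}{\mathfrak{B}}
\newcommand{\scrK}{\mathscr{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsh}{\backslash}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\SG}{SG}
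\DeclareMathOperator{\WSG}{WSG}
\DeclareMathOperator{\SCl}{SCl}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Picent}{Picent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Spinor type numbers of arbitrary orders]{Spinor type numbers of arbitrary totally definite quaternion orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calO$ be an order in a totally definite quaternion algebra $D$ over a totally real field $F$. Lin and Xue have counted the isomorphism classes of orders in the spinor genus of $\calO$ when $\calO$ is residually unramified. We prove a spinor type number formula for every order, and we show how to evaluate its local factors at all primes, including the dyadic ones. It follows that twice the type number is always divisible by the number of spinor genera. For each $n\geq1$ there is an order with $2^n$ spinor genera for which the factor $2$ is needed. We also prove that the types are evenly distributed among the spinor genera for all orders of $D$ if and only if $-1$ is not a square in $D$. Finally, for every order, the trace of each Brandt matrix is divisible by $h(F)$, and twice this trace is divisible by $h^+(F)$.
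\end{abstract}

\maketitle

\section{Introduction}

Fix a totally real number field $F$, a totally definite quaternion $F$-algebra $D$, and an $O_F$-order $\calO$ of full rank in $D$. A hat denotes the tensor product with $\widehat{\Z}$, the normalizer of an order is written $\calN(\cdot)$, and $\Nr$ and $\Tr$ are the reduced norm and trace. The \emph{genus} of $\calO$ consists of the orders $\calO_x\coloneqq D\cap x\wcO x^{-1}$ with $x\in\whD^\times$. Their isomorphism classes are called \emph{types}. The types and the classes of locally principal right $\calO$-ideals are parametrized by the finite sets
\[
\Tp(\calO)=D^\times\bsh\whD^\times/\calN(\wcO),\qquad \Cl(\calO)=D^\times\bsh\whD^\times/\wcO^\times,
\]
whose cardinalities are the \emph{type number} $t(\calO)$ and the \emph{class number} $h(\calO)$.

Formulas for $t(\calO)$ go back to Eichler \cite{Eichler}. After the work of Pizer \cite{Pizer} and Vign\'eras \cite{Vigneras} on Eichler orders, K\"orner \cite[Theorem~3]{Korner87} obtained one that holds for all orders. A finer problem is to count the types in a single spinor genus. Write $F_+^\times$ for the group of totally positive elements of $F$, and put (see \cite{Brzezinski})
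\[
\SG(\calO)\coloneqq F_+^\times\bsh\whF^\times/\Nr(\calN(\wcO)),\qquad \SCl(\calO)\coloneqq F_+^\times\bsh\whF^\times/\Nr(\wcO^\times).
\]
Both are finite abelian groups, and the first is killed by $2$.

\begin{defn}
The \emph{spinor genera} in the genus of $\calO$ correspond to the fibers of $\Nr:\Tp(\calO)\to\SG(\calO)$. We write $t_g(\calO)$ for the cardinality of the fiber over $g$. The \emph{spinor type number} of $\calO$ is $t_\sg(\calO)\coloneqq t_1(\calO)$.
\end{defn}

Lin and Xue \cite[Theorem~5.1]{LX} computed $t_\sg(\calO)$ for \emph{residually unramified} orders, namely those whose Eichler invariant is nonzero at every prime. The corresponding formula for ideal classes, under the same hypothesis, is due to Xue and Yu \cite{XYtrace}. Let $\WSG(\calO)$ be the quotient of $\SG(\calO)$ by the image of $F^\times$. Lin and Xue deduced that $\abs{\WSG(\calO)}$ divides $t(\calO)$ for residually unramified $\calO$ \cite[Theorem~5.3]{LX}.

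We remove the hypothesis on $\calO$ and sharpen the divisibility. We state the consequences first and the formula afterwards.

\begin{thm}[Theorem~\ref{thm:div} and Proposition~\ref{prop:sharp}]\label{thm:intro-div}
For every order $\calO$ in $D$, the integer $2t(\calO)$ is divisible by $\abs{\SG(\calO)}$, and $t(\calO)$ is divisible by $\abs{\WSG(\calO)}$. For every $n\geq1$ there is a definite quaternion $\Z$-order $\calO$ with
\[
\abs{\SG(\calO)}=2^n\quad\text{and}\quad t(\calO)\equiv2^{n-1}\pmod{2^n}.
\]
\end{thm}

This improves on \cite{LX} for residually unramified orders as well, as soon as $\abs{\SG(\calO)}\geq4\abs{\WSG(\calO)}$. For such orders it is also shown in \cite[Theorem~5.1]{LX} that $t_g(\calO)$ is independent of $g$ when $D$ ramifies at a finite place. That statement fails for general orders, and the next theorem is its exact replacement.

\begin{thm}[Theorem~\ref{thm:equi}]
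The function $g\mapsto t_g(\calO)$ is constant for every order $\calO$ in $D$ if and only if $-1$ is not a square in $D$.
\end{thm}

Let $\grB(\calO,\grn)$ be the Brandt matrix attached to a nonzero ideal $\grn\subseteq O_F$. Its trace is $h(\calO)$ when $\grn=O_F$. For arbitrary orders it was known that the class number $h(F)$ divides $2h(\calO)$ \cite[Corollary~3.10]{XYtype}. The following theorem strengthens this result and contains \cite[Theorem~5.6]{LX}, which concerns residually unramified orders.

\begin{thm}[Theorem~\ref{thm:brandt}]
Let $\calO$ and $\grn$ be arbitrary. Then $2\Tr\grB(\calO,\grn)$ is divisible by $\abs{\SCl(\calO)}$, and hence by the narrow class number $h^+(F)$. The trace itself is divisible by $h(F)$, and by $h^+(F)$ if $D$ ramifies at a finite place.
\end{thm}

The formula of \cite{LX} rests on optimal spinor selectivity \cite{XYsel}. For a residually unramified order, the optimal embeddings of a quadratic order are either spread evenly over all spinor genera or spread evenly over half of them. This alternative breaks down at primes with Eichler invariant zero; see \cite{PX} and Example~\ref{ex:local}. We therefore count the local embeddings with signs.

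Let $\Sigma/F$ be the class field of $\SG(\calO)$. Define $\scrK(\calO)$ to be the set of quadratic extensions $K=F(\sqrt\delta)$ such that
\[
K\subseteq\Sigma\qquad\text{and}\qquad D\simeq\Big(\frac{-1,\delta}{F}\Big).
\]
Such a $K$ is a CM-extension of $F$, and we fix an embedding $K\subset D$. For any CM-extension $K/F$, let $\chi_K=\prod_\grp\chi_{K,\grp}$ be its quadratic character on $\whF^\times$, let $\mu(K)$ be its group of roots of unity, and put $w(K)\coloneqq[O_K^\times:O_F^\times]$. Given $\zeta\in\mu(K)\smallsetminus\{1\}$, choose $\lambda_\zeta\in K^\times$ with $\lambda_\zeta/\bar\lambda_\zeta=\zeta$. For each finite place $\grp$ put
\begin{equation}\label{eq:intro-kappa}
\kappa_\grp(\lambda_\zeta)\coloneqq\frac{1}{[\calN(\calO_\grp):F_\grp^\times\calO_\grp^\times]}\sum_x\chi_{K,\grp}(\Nr x)\,[O_{K_\grp}^\times:K_\grp^\times\cap x\calO_\grp^\times x^{-1}],
\end{equation}
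where $x$ runs over the classes in $K_\grp^\times\bsh D_\grp^\times/\calO_\grp^\times$ with $x^{-1}\lambda_\zeta x\in\calN(\calO_\grp)$. This is a signed and weighted count of the restricted optimal embeddings used in \cite{Korner87,LX}. It equals $1$ for almost all $\grp$.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro-main}
For every order $\calO$ in $D$,
\[
t_\sg(\calO)=\frac{1}{\abs{\SG(\calO)}}\bigg(t(\calO)+\sum_{K\in\scrK(\calO)}\frac{h(K)}{2h(F)w(K)}\sum_{1\neq\zeta\in\mu(K)}\ \prod_\grp\kappa_\grp(\lambda_\zeta)\bigg).
\]
\end{thm}

Here $t(\calO)$ is given by K\"orner's formula, so it remains to evaluate the $\kappa_\grp$. Each is a sum of terms indexed by elements of the local central Picard group. Theorem~\ref{thm:local} gives a closed expression for each term, after a finite reduction carried out over the residue field, and it makes no distinction between dyadic and nondyadic primes. No reduction is needed if $\grp$ is prime to the discriminant of $\calO$ (Corollary~\ref{cor:max}), or if $\grp$ is nondyadic and $\zeta=-1$ (Proposition~\ref{prop:odd}). In the other cases we do not tabulate the answer in terms of Jordan invariants.

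The idea of separating spinor genera by characters is classical. For representation masses it is due to Kneser \cite{Kneser}, and it was developed by Schulze-Pillot \cite{SP} and Xu \cite{Xu}, who studied the resulting signed local densities of ternary lattices. Sums such as \eqref{eq:intro-kappa} are the unstable orbital integrals of Labesse and Langlands \cite{LL}, and Proposition~\ref{prop:trace} is an elementary case of their trace formula twisted by a character. Our local computation combines a reduction in the style of N\'eron smoothening with the reflection argument from the proof of Witt's theorem.

The plan is the following. Section~\ref{sec:prelim} expresses the local factors as integrals over quadrics, and Section~\ref{sec:local} evaluates them. The twisted trace formula occupies Section~\ref{sec:trace}. The theorems above are proved in Section~\ref{sec:main} and translated into the language of ternary lattices in Section~\ref{sec:ternary}.

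\section{Preliminaries on signed embedding numbers}\label{sec:prelim}

In this section and the next, $F$ is a finite extension of $\Q_p$, where $p=2$ is allowed. It has ring of integers $R$, uniformizer $\pi$ and valuation $\ord$, and $\abs{\pi}^{-1}=q$ is the size of its residue field. Let $\calO$ be an order in a quaternion $F$-algebra $D$, with reduced discriminant $\grd(\calO)$ and normalizer $\calN$. The central Picard group $\Picent(\calO)=\calN/F^\times\calO^\times$ is finite, and its order is computed in \cite{Korner85}. We write $D^0$ for the space of elements of trace zero.

Fix a quadratic \'etale subalgebra $K=F[\sqrt\delta]$ of $D$, with maximal order $O_K=R[\omega]$. Let $\chi$ be the character of $F^\times$ with kernel $\Nr(K^\times)$. Write $D=K\oplus Kj$, where $jz=\bar zj$ for $z\in K$, and put
\[
\eta\coloneqq\chi(\Nr j)\in\{\pm1\}.
\]
Then $\eta=1$ if and only if $j$ can be chosen with $j^2=-1$, that is, $D\simeq(\frac{-1,\delta}{F})$.

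For $\lambda\in K\smallsetminus F$, the conjugacy class of $\lambda$ is the smooth affine quadric
\[
X=X_\lambda\coloneqq\{y\in\lambda+D^0\mid\Nr y=\Nr\lambda\}\simeq K^\times\bsh D^\times.
\]
It carries the locally constant function $\eps(x^{-1}\lambda x)\coloneqq\chi(\Nr x)$. Since $\bar\lambda=j^{-1}\lambda j$,
\begin{equation}\label{eq:sign}
\eps(g^{-1}yg)=\chi(\Nr g)\eps(y),\qquad\eps(\bar y)=\eta\,\eps(y)\qquad(y\in X,\ g\in D^\times).
\end{equation}

\begin{defn}\label{defn:I}
For $x\in D^\times$ put $B_x\coloneqq K\cap x\calO x^{-1}$. Let $S\subseteq D$ be stable under conjugation by $\calO^\times$, with $S\cap X$ compact. Its \emph{signed embedding number} is
\[
I(\lambda,S)\coloneqq\sum_{\substack{x\in K^\times\bsh D^\times/\calO^\times\\ x^{-1}\lambda x\in S}}\chi(\Nr x)\,[O_K^\times:B_x^\times].
\]
For invertible $\lambda$ we put $\kappa(\lambda)\coloneqq I(\lambda,\calN)/\abs{\Picent(\calO)}$.
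\end{defn}

The sum is finite because the $\calO^\times$-orbits in $X$ are open. The number $\kappa(\lambda)$ depends only on $\lambda F^\times$ and agrees with \eqref{eq:intro-kappa}. An element $y\in g\calO$ lies in $g\calO^\times$ exactly when $\ord\Nr y=\ord\Nr g$. Hence $\calN\cap X$ is the disjoint union of the compact sets $P\cap X$, where $P$ runs over the ideals $g\calO$ with $g\in\calN$ and $\ord\Nr g=\ord\Nr\lambda$. There is at most one such $P$ in each class of $\Picent(\calO)$, and
\begin{equation}\label{eq:sumP}
\kappa(\lambda)=\frac{1}{\abs{\Picent(\calO)}}\sum_PI(\lambda,P).
\end{equation}

Normalize the Haar measure on $D^0$ by giving a lattice with basis $v_1,v_2,v_3$ the volume $\abs{\frac12\det(\Tr(v_a\bar v_b))}^{1/2}$. Let $\nu$ be the associated Leray measure on $X$. Thus for a compact open subset $C$ of $\lambda+D^0$,
\[
\nu(C\cap X)=\lim_{m\to\infty}q^m\vol\{y\in C\mid\ord(\Nr y-\Nr\lambda)\geq m\}.
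\]
This measure is invariant under conjugation by $D^\times$ and under $y\mapsto\bar y$. Put
\[
\rho\coloneqq\ord\frac{\lambda-\bar\lambda}{\omega-\bar\omega},\qquad u(A)\coloneqq\frac{\abs{(A/\pi A)^\times}}{\abs{A/\pi A}}\quad\text{for an $R$-order }A.
\]

\begin{lem}\label{lem:integral}
For $S$ as in Definition~\ref{defn:I},
\[
I(\lambda,S)=\frac{u(O_K)}{u(\calO)}\,q^{\rho+\ord\grd(\calO)}\int_{S\cap X}\eps\,d\nu.
\]
The same identity holds if the signs are omitted on both sides.
\end{lem}

\begin{proof}
By invariance, $\nu$ is the quotient of Haar measures on $D^\times/F^\times$ and $K^\times/F^\times$. So if $U\supseteq F^\times$ is an open subgroup of $D^\times$ that is compact modulo $F^\times$, the $U$-orbit of $x^{-1}\lambda x$ has measure
\begin{equation}\label{eq:orbit}
\vol(U/F^\times)\big/\vol\big((K^\times\cap xUx^{-1})/F^\times\big).
\end{equation}
For $U=F^\times\calO^\times$ this equals $c(\lambda,\calO)[O_K^\times:B_x^\times]$, with $c(\lambda,\calO)$ independent of $x$. We must show that
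\[
c(\lambda,\calO)=q^{-\rho-\ord\grd(\calO)}u(\calO)/u(O_K).
\]
As $\calO$ varies, both sides are proportional to the Haar measure of $\calO^\times$. If $\lambda=\alpha+\beta\omega$ with $\alpha,\beta\in F$, the bijection $y\mapsto\alpha+\beta y$ from $X_\omega$ to $X_\lambda$ multiplies the Leray measure by $\abs{\beta}^3/\abs{\beta}^2=q^{-\rho}$. It is therefore enough to treat $\lambda=\omega$ and a single order.

Scale $j$ so that $b\coloneqq j^2\in\pi R$. Put $\theta\coloneqq\omega-\bar\omega$ and take $\calO=O_K+O_Kj$. Then $\grd(\calO)=b\theta^2R$, $u(\calO)=u(O_K)$ and $\calO^\times=O_K^\times(1+O_Kj)$. In the coordinates $y=\omega+\theta(s+z'j)$, with $s\in F$ and $z'\in K$, we have
\[
\Nr y-\Nr\omega=-\theta^2(s^2+s-b\Nr z').
\]
For $z\in O_K$, the point $(1+zj)^{-1}\omega(1+zj)$ has coordinates
\[
s=\frac{b\Nr z}{1-b\Nr z}\in\pi R,\qquad z'=\frac{z}{1-b\Nr z}.
\]
The map $z\mapsto z'$ is the identity plus a contraction, so it is a bijection of $O_K$. The orbit of $\omega$ is thus a graph over $z'\in O_K$, along which $2s+1$ is a unit. The lattice $\theta(R+O_Kj)$ has volume $\abs{b}\abs{\theta^2}^2$. Hence the orbit has measure $\abs{b\theta^2}$, as required.
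\end{proof}

Combining Lemma~\ref{lem:integral} with \eqref{eq:sign} gives the following.

\begin{cor}\label{cor:vanish}
We have $I(\lambda,S)=0$ in each of these cases:
\begin{enumerate}[label=\upshape(\arabic*)]
\item $S$ is stable under conjugation by some $g\in D^\times$ with $\chi(\Nr g)=-1$;
\item $S$ is stable under $y\mapsto\bar y$, and $\eta=-1$.
\end{enumerate}
In particular, $\kappa(\lambda)\neq0$ implies that $\chi(\Nr\calN)=1$ and $\eta=1$.
\end{cor}

\section{The local factors via reflections}\label{sec:local}

By \eqref{eq:sumP} and Lemma~\ref{lem:integral}, we have to integrate $\eps$ over $P\cap X$ for a lattice $P\subset D$. The set $P\cap(\lambda+D^0)$ is either empty or of the form $C=y_0+M$, where $M$ is a full lattice in $D^0$. We call such a subset $C$ of $\lambda+D^0$ a \emph{coset}.

Let $k=k(C)$ be the integer for which
\[
f(v)\coloneqq\pi^{-k}\big(\Nr(y_0+v)-\Nr\lambda\big)
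\]
is a primitive polynomial over $R$ in the coordinates of $v\in M$. Its quadratic part is $Q\coloneqq\pi^{-k}\Nr|_M$. Write $\tilde f$ and $\tilde Q$ for the reductions modulo $\pi$, and let $Z(C)\subseteq C/\pi M$ be the zero set of $\tilde f$. Note that
\begin{equation}\label{eq:pairing}
\Tr(y\bar v)=\Nr(y+v)-\Nr y-\Nr v\in\pi^kR\qquad(y\in C,\ v\in M).
\end{equation}
We call $C$ \emph{reduced} if $Z(C)$ spans the affine space $C/\pi M$. We call $C$ \emph{hyperbolic} if $\tilde Q$ has a zero outside the radical of its polar form.

If $Z(C)$ is empty, then so is $C\cap X$. If $Z(C)$ is nonempty and $C$ is not reduced, we replace $C$ by the preimage of the affine span of $Z(C)$. This is a smaller coset with the same intersection with $X$.

\begin{lem}
After finitely many such replacements, either $Z(C)$ is empty or $C$ is reduced.
\end{lem}

\begin{proof}
Otherwise there is an infinite chain $C_0\supsetneq C_1\supsetneq\cdots$, and its intersection has volume zero. The integers $k(C_i)$ are nondecreasing. If they equal $k$ for all $i\geq i_0$, then the nonempty open set $\{y\in C_{i_0}\mid\ord(\Nr y-\Nr\lambda)>k\}$ lies in every $C_i$, a contradiction.

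If they tend to infinity, then any point of the nonempty set $\bigcap C_i$ lies on $X$. So $C_0\cap X$ is a nonempty open subset of a smooth quadric surface, and it is not contained in a plane. The coset that it generates is open and lies in every $C_i$, which is again a contradiction.
\end{proof}

The next theorem therefore covers all cases.

\begin{thm}\label{thm:local}
Let $C=y_0+M$ be a coset. Put $k=k(C)$ and $J(C)\coloneqq\int_{C\cap X}\eps\,d\nu$.
\begin{enumerate}[label=\upshape(\arabic*),leftmargin=*]
\item Suppose that $C$ is reduced and not hyperbolic. Then
\[
\nu(C\cap X)=\abs{Z(C)}\,q^{k-2}\vol(M).
\]
If $\chi(\Nr v)=\eta$ for all $v\in M$ with $\ord\Nr v=k$, then $\eps$ takes a constant value $\eps_C$ on $C\cap X$, and $J(C)=\eps_C\,\nu(C\cap X)$. Otherwise $J(C)=0$.
\item Suppose that $C$ is hyperbolic. Then $D$ can be identified with $\Mat_2(F)$ so that, for some $a_0\in F$ and $l\in\Z$,
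\[
C=\left\{\begin{pmatrix}a&b\\c&\Tr\lambda-a\end{pmatrix}\ \middle|\ a\in a_0+\pi^lR,\ b\in R,\ c\in\pi^kR\right\}.
\]
Fix any such identification. Let $\phi$ be the characteristic polynomial of $\lambda$, let $r$ be the number of its roots in $a_0+\pi^lR$, and let $k'$ be the least valuation of a coefficient of $\phi(a_0+\pi^lT)$. Let $\eps_0$ be the value of $\eps$ at the matrix in $X$ with first row $(0,1)$. Then
\[
J(C)=(1-q^{-1})q^{-l}\cdot
\begin{cases}
k'-k+1+\frac{r}{q-1}&\text{if $K$ is split},\\
\eps_0&\text{if $K$ is inert and $k$ is even},\\
0&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{thm}

Here \emph{inert} means that $K/F$ is an unramified field extension. The condition in (1) is a finite one, since it depends only on $v$ modulo $4\pi M$.

\begin{proof}
(1) The form $\tilde Q$ is nonzero, for otherwise $Z(C)$ would lie in a plane. Its zeros lie in the radical of its polar form, and $\tilde Q$ is additive there. So they form a proper subspace $H$ of $M/\pi M$. As $C$ is reduced, $Z(C)$ meets at least two classes modulo $H$.

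Given $z\in Z(C)$, choose $z'\in Z(C)$ in a different class. From
\[
0=\tilde f(z')=d\tilde f_z(z'-z)+\tilde Q(z'-z),\qquad\tilde Q(z'-z)\neq0,
\]
we see that $z$ is a smooth zero. By Hensel's lemma, $z$ lifts to $C\cap X$ and has $q^{2(m-1)}$ lifts to zeros of $f$ modulo $\pi^m$. This gives the value of $\nu(C\cap X)$.

For $v\in M$ with $\ord\Nr v=k$, consider the reflection
\[
\tau_v(y)\coloneqq y-\frac{\Tr(y\bar v)}{\Nr v}\,v=v\bar yv^{-1}.
\]
It preserves $X$ and $\nu$, and it preserves $C$ by \eqref{eq:pairing}. By \eqref{eq:sign} it multiplies $\eps$ by $\eta\chi(\Nr v)$. If this factor is $-1$ for some $v$, then $J(C)=0$.

Suppose that the factor is always $1$. If $y,y'\in C\cap X$ lie in different classes modulo $H$, then $v=y-y'$ satisfies $\ord\Nr v=k$ and $\tau_v(y)=y'$. Hence $\eps(y)=\eps(y')$. Two points in the same class can both be compared with a point in another class. So $\eps$ is constant on $C\cap X$.

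(2) By Hensel's lemma, $(M,Q)$ contains a unimodular hyperbolic plane. Hence $M=(Re+Re')\perp Re''$, where $e^2=e'^2=0$ and $ee'+e'e=\pi^k$. Identify $D$ with $\Mat_2(F)$ by sending $e$ to $E_{12}$ and $e'$ to $\pi^kE_{21}$. Then $e''$ is diagonal. By \eqref{eq:pairing}, the off-diagonal part of $y_0$ lies in $Re+Re'$. Thus $C$ has the stated form.

In these coordinates the Haar measure is $da\,db\,dc$, and $\Nr y-\Nr\lambda=-\phi(a)-bc$. In particular $k'\geq k$. Away from the null set $b=0$ we have $d\nu=da\,db/\abs{b}$, and $C\cap X$ is described by
\[
a\in a_0+\pi^lR,\qquad0\leq\ord b\leq\ord\phi(a)-k.
\]
Two points of $X$ with the same $b\neq0$ are conjugate under a lower triangular unipotent matrix, and conjugation by $\operatorname{diag}(1,s)$ multiplies $b$ by $s$. Hence $\eps=\eps_0\chi(b)$. If $\chi$ is ramified, the integral over $b$ vanishes. Otherwise
\[
J(C)=\eps_0(1-q^{-1})\int_{a_0+\pi^lR}\ \sum_{i=0}^{\ord\phi(a)-k}\chi(\pi)^i\,da.
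\]

If $K$ is inert, then $\ord\phi(a)=\ord\Nr(a-\lambda)$ is even. The inner sum is then $1$ for even $k$ and $0$ for odd $k$.

If $K$ is split, then $\eps_0=1$ and the inner sum is $\ord\phi(a)-k+1$. For a root $\alpha$ of $\phi$, the mean of $\ord(a-\alpha)$ over $a_0+\pi^lR$ is $l+1/(q-1)$ if $\alpha$ lies in this disc, and $\ord(a_0-\alpha)$ if it does not. By Gauss's lemma, the mean of $\ord\phi(a)$ is $k'+r/(q-1)$.
\end{proof}

As a first case we recover the fundamental lemma of \cite{LL} for the unit element.

\begin{cor}\label{cor:max}
Suppose that $\calO\simeq\Mat_2(R)$, that $K$ is split or inert, and that $\lambda\in O_K^\times\smallsetminus R$. Write $K\cap\calO=R+\pi^iO_K$. Then $\kappa(\lambda)=I(\lambda,\calO)=\chi(\pi)^{\rho+i}q^\rho$.
\end{cor}

\begin{proof}
The element $\pi^i\omega\in\calO$ is not scalar modulo $\pi$. So we may identify $\calO$ with $\Mat_2(R)$ in such a way that its upper right entry is a unit. That of $\lambda$ then has valuation $\rho-i$, and $\eps(\lambda)=1$ gives $\eps_0=\chi(\pi)^{\rho+i}$. Now use Theorem~\ref{thm:local}(2) with $k=k'=l=0$, and with $r=2$ in the split case. Since $\calN=F^\times\calO^\times$ and $u(\calO)=(1-q^{-1})(1-q^{-2})$, the result follows from \eqref{eq:sumP} and Lemma~\ref{lem:integral}.
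\end{proof}

The root of unity $\zeta=-1$ corresponds to $\Tr\lambda=0$. In that case each $y\in X$ acts on $D^0$ by conjugation as $-\tau_y$. For an order $B\subset K$, write $B^1$ for its group of elements of norm one.

\begin{prop}\label{prop:odd}
Suppose that $q$ is odd and $\Tr\lambda=0$. Put $L\coloneqq\calO\cap D^0$. Consider the integers $s$, at most three in number, for which there is a splitting $L=Rv_s\perp L_s$ with $\ord\Nr v_s=s$ and $Fv_s\cap X\neq\emptyset$. For each of them choose such a splitting and a point $y_s\in Fv_s\cap X$. Let $B_s$ be the ring of multipliers of $L_s$ in $F[y_s]\simeq K$. Then
\[
\kappa(\lambda)=\frac1{e_K}\sum_s\eps(y_s)\,[O_K^1:B_s^1],
\]
where $e_K=2$ if $K/F$ is ramified and $e_K=1$ otherwise.
\end{prop}

\begin{proof}
Since $\calO=R\oplus L$, we have $\calN/F^\times=\SO(L)$. A point $y\in X$ lies in $\calN$ if and only if $L\cap Fy$ is an orthogonal summand of $L$. Two such summands with the same $s$ are isometric. By cancellation for nondyadic lattices \cite[92:3]{OMeara}, they are equivalent under $\mathrm O(L)=\pm\SO(L)$. Moreover $\tau_y\tau_v\in\SO(L)$ sends $y$ to $-y$ when $v$ belongs to an orthogonal basis of the complement. So the $y_s$ represent the $\calN$-orbits on $\calN\cap X$.

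An element $z\in F[y_s]^\times$ acts on $FL_s$ as multiplication by $z/\bar z$. The isomorphism $z\mapsto z/\bar z$ from $K^\times/F^\times$ to the norm one group of $K$ thus takes the stabilizer of $y_s$ to $B_s^1$. It takes $F^\times O_K^\times/F^\times$ to a subgroup of index $e_K$ in $O_K^1$. Comparing \eqref{eq:orbit} for $U=\calN$ and for $U=F^\times\calO^\times$ gives the formula.
\end{proof}

\begin{ex}\label{ex:local}
Let $q$ be odd, and let $\calO=R+Re_1+Re_2+Re_3$ with
\[
e_1^2=\pi,\qquad e_2^2=-\pi^2,\qquad e_3=e_1e_2=-e_2e_1.
\]
The orthogonal basis $e_1,e_2,e_3$ of $L$ has norms $-\pi,\pi^2,-\pi^3$. Every orthogonal summand of rank one is isometric to some $Re_a$, and $\mathrm O(L)$ is generated by reflections \cite[92:2 and 92:4]{OMeara}. Hence
\begin{equation}\label{eq:ex-norm}
\Nr(\calN)=F^{\times2}\cup(-\pi)F^{\times2}.
\end{equation}

(a) Let $\lambda^2=\pi$. Proposition~\ref{prop:odd} applies with $y_1=e_1$, $y_3=e_3/\pi$ and $B_1=B_3=O_K$. These two points are conjugate under $y_1+y_3$, which has norm $-2\pi$. Therefore $\kappa(\lambda)=\pm\frac12(1+\chi(2))$.

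(b) Let $q\equiv1\pmod4$ and $\lambda^2=1$. The only point is $y_2=\sqrt{-1}\,e_2/\pi$, and $B_2=R+\pi O_K$. Therefore $\kappa(\lambda)=(q-1)/2$.

(c) Let $q\equiv3\pmod4$ and $K=F(e_1)$. For $\lambda=e_1$ the coset $L$ is reduced, with $k=1$ and $\abs{Z}=2q^2$. By Theorem~\ref{thm:local}(1) and Lemma~\ref{lem:integral}, there are $2q$ classes of embeddings of $O_K$ into $\calO$, all of sign $+1$. For $\lambda=\pi e_1$ the reduction ends at $\pi Re_1+\pi Re_2+Re_3$, with $k=3$ and $\abs{Z}=q(q+1)$. Here $I(\lambda,\calO)=0$, while the unsigned count is $q(q+1)$.

The order $B=R+\pi O_K$ has $[O_K^\times:B^\times]=q$. It follows that $B$ has $q-1$ classes of optimal embeddings into $\calO$, and that their signs add up to $-2$. For $q=3$ the signs agree, in accordance with \cite[Theorem~2.6]{PX}. For $q>3$ both signs occur, in unequal numbers. A selectivity symbol with values in $\{0,1\}$ cannot record this.
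\end{ex}

We finish by showing that the obstruction $\eta=-1$ is the only one that applies to all orders.

\begin{prop}\label{prop:nonzero}
If $\eta=1$ and $\Tr\lambda=0$, then $\kappa(\lambda)\neq0$ for some order $\calO$ in $D$.
\end{prop}

\begin{proof}
Put $(e_1,e_2,e_3)\coloneqq(\lambda,j,\lambda j)$ and $(r_1,r_2,r_3)\coloneqq(0,r,3r)$, where $r$ is a large integer. Let $L\coloneqq\sum_a\pi^{r_a}Re_a$. For large $m$, the lattice $\calO\coloneqq R+\pi^mL$ is an order, and its normalizer is the stabilizer of $L$. So $y=\sum y_ae_a\in X$ lies in $\calN$ if and only if $\tau_yL=L$, that is,
\begin{equation}\label{eq:roots}
\frac{2\Nr e_a}{\Nr\lambda}\,y_ay_b\in\pi^{r_b-r_a}R\qquad\text{for all }a,b.
\end{equation}
The conditions with $a=b$ confine $y$ to a compact set independent of $r$. Those with $a<b$ force $y_ay_b\to0$ as $r\to\infty$. Hence, for large $r$, the set $\calN\cap X$ lies in any prescribed neighborhood of the finitely many points of $X$ on the axes $Fe_a$.

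Fix disjoint small neighborhoods of these points. Near a point on $Fe_a$ we may assume that $\eps$ and $\abs{y_a}$ are constant, that the other two coordinates $y_b,y_c$ parametrize $X$, and that $d\nu$ is a constant multiple of $dy_b\,dy_c$. In such a neighborhood, \eqref{eq:roots} implies
\[
\ord y_b\geq\abs{r_a-r_b}-c_0,\qquad\ord y_c\geq\abs{r_a-r_c}-c_0,
\]
for a constant $c_0$ independent of $r$. Conversely, for $c_0$ large enough, the same inequalities with $+c_0$ in place of $-c_0$ imply \eqref{eq:roots}. Here the conditions on $y_by_c$ follow from the triangle inequality, and the condition on $y_a^2$ holds because $\abs{y_a^2\Nr e_a}=\abs{\Nr\lambda}$.

Up to factors bounded above and below, the part of $\calN\cap X$ in this neighborhood therefore has measure $q^{-4r}$, $q^{-3r}$ or $q^{-5r}$, according as $a=1$, $2$ or $3$. An axis that meets $X$ does so in two points $y$ and $-y=\bar y$, and they have the same sign because $\eta=1$. The first axis does meet $X$. So for large $r$ the contribution of one axis dominates $\int_{\calN\cap X}\eps\,d\nu$, and this integral is nonzero.
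\end{proof}

\section{A twisted trace formula for arbitrary orders}\label{sec:trace}

We return to the global notation of the introduction. Let $S\subset\whD^\times$ be a compact $\wcO^\times$-bi-invariant set. For $x\in\whD^\times$ put $w_x\coloneqq[\calO_x^\times:O_F^\times]$ and
\[
a_S(x)\coloneqq\abs{(D^\times\cap xSx^{-1})/\calO_x^\times}=\frac{\abs{(D^\times\cap xSx^{-1})/O_F^\times}}{w_x}.
\]
This integer is at most $\abs{S/\wcO^\times}$ and depends only on the class of $x$ in $\Cl(\calO)$. For a character $\chi$ of $\SCl(\calO)$, define
\[
T(\chi,S)\coloneqq\sum_{x\in\Cl(\calO)}\chi(\Nr x)\,a_S(x).
\]
Let $K\subset D$ be a quadratic subfield such that $\chi_K$ is trivial on $\Nr(\wcO^\times)$. For $\lambda\in K\smallsetminus F$, the adelic version of Definition~\ref{defn:I} is
\[
\widehat I(\lambda,S)\coloneqq\sum_{\substack{x\in\whK^\times\bsh\whD^\times/\wcO^\times\\ x^{-1}\lambda x\in S}}\chi_K(\Nr x)\,[\widehat O_K^\times:\widehat B_x^\times],\qquad B_x\coloneqq K\cap\calO_x.
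\]
We use the same notation for $S=\calN(\wcO)$.

\begin{prop}\label{prop:trace}
Let $\chi$ be a nontrivial character of $\SCl(\calO)$. Then $T(\chi,S)=0$ unless $\chi=\chi_K$ for a CM-extension $K/F$ that embeds into $D$. In that case
\[
T(\chi_K,S)=\frac{h(K)}{2w(K)}\sum_{\lambda\in(K\smallsetminus F)/O_F^\times}\widehat I(\lambda,S).
\]
\end{prop}

\begin{proof}
Put $\Gamma\coloneqq D^\times/O_F^\times$. Consider the pairs $(\gamma,x)\in\Gamma\times(\whD^\times/\wcO^\times)$ with $x^{-1}\gamma x\in S$. The group $\Gamma$ acts on them by $\alpha(\gamma,x)=(\alpha\gamma\alpha^{-1},\alpha x)$, with finite stabilizers and finitely many orbits. By the orbit-stabilizer formula, $T(\chi,S)$ is the sum over the orbits of $\chi(\Nr x)$ divided by the order of the stabilizer.

Each $\gamma\in(F^\times\cap S)/O_F^\times$ contributes $\sum_{x\in\Cl(\calO)}\chi(\Nr x)/w_x$. Now $\Gamma$ is discrete and cocompact in $G\coloneqq\whD^\times/\widehat O_F^\times$. Up to a constant, this sum is the integral of the nontrivial character $\chi\circ\Nr$ over $\Gamma\bsh G$. It therefore vanishes.

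Every other $\gamma$ has the form $\varphi(\lambda)$ for exactly two triples $(K,\varphi,\lambda)$. Here $K$ runs over the quadratic extensions of $F$ up to isomorphism, $\varphi:K\to D$ is an $F$-embedding, and $\lambda\in(K\smallsetminus F)/O_F^\times$. Only CM-extensions occur. By the Skolem--Noether theorem, $\Gamma$ is transitive on the embeddings of a given $K$, with stabilizer $K^\times/O_F^\times$. Fixing one embedding for each $K$, we obtain
\[
T(\chi,S)=\frac12\sum_K\ \sum_{\lambda\in(K\smallsetminus F)/O_F^\times}\ \sum_{\substack{x\in K^\times\bsh\whD^\times/\wcO^\times\\ x^{-1}\lambda x\in S}}\frac{\chi(\Nr x)}{[B_x^\times:O_F^\times]}.
\]

The group $\whK^\times$ acts on the index set of the innermost sum without changing $B_x$, and the orbit of $x$ is a torsor under $\Pic(B_x)$. The sum over an orbit is zero unless $\chi$ is trivial on $\Nr(\whK^\times)$. By class field theory, $F_+^\times\Nr(\whK^\times)=\ker\chi_K$ has index $2$ in $\whF^\times$. So $K$ contributes only if $\chi=\chi_K$. In that case the orbit of $x$ contributes $\chi_K(\Nr x)$ times
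\[
\frac{\abs{\Pic(B_x)}}{[B_x^\times:O_F^\times]}=\frac{h(K)}{w(K)}\,[\widehat O_K^\times:\widehat B_x^\times].
\]
The last equality comes from the exact sequence
\[
1\to O_K^\times/B_x^\times\to\widehat O_K^\times/\widehat B_x^\times\to\Pic(B_x)\to\Pic(O_K)\to1.\qedhere
\]
\end{proof}

The divisibility results will follow from the fact that all the characters $\chi_K$ take the value $-1$ at one common element.

\begin{lem}\label{lem:pair}
Let $A$ be a quotient group of $\SCl(\calO)$, let $b:A\to\Z$ be a function, and put $N\coloneqq\sum_gb(g)$. Suppose that $\sum_g\chi(g)b(g)=0$ for each nontrivial character $\chi$ of $A$ that is not attached to a CM-extension of $F$. If $c\in F^\times$ has $\Nm_{F/\Q}(c)<0$, then
\[
b(g)+b(cg)=2N/\abs{A}\qquad\text{for all }g\in A.
\]
In particular $\abs{A}$ divides $2N$, and $\abs{A/\langle c\rangle}$ divides $N$.
\end{lem}

\begin{proof}
A CM-extension $K/F$ ramifies at every real place. So the product formula gives $\chi_K(c)=\operatorname{sgn}\Nm_{F/\Q}(c)=-1$, and the identity follows by Fourier inversion. Since $c^2\in F_+^\times$, the image of $c$ in $A$ has order $1$ or $2$. In the first case $N=\abs{A}\,b(1)$, and in the second $N=\frac12\abs{A}\,(b(1)+b(c))$.
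\end{proof}

\section{The spinor type number formula and divisibility}\label{sec:main}

For $K\in\scrK(\calO)$ put
\[
E_K(\calO)\coloneqq\frac{h(K)}{2h(F)w(K)}\sum_{1\neq\zeta\in\mu(K)}\ \prod_\grp\kappa_\grp(\lambda_\zeta).
\]
If $\grp\nmid\grd(\calO)$, then $K\subseteq\Sigma$ is unramified at $\grp$, and so $\lambda_\zeta\in F_\grp^\times O_{K_\grp}^\times$. Thus Corollary~\ref{cor:max} evaluates $\kappa_\grp(\lambda_\zeta)$ at these places, with $\rho=\frac12\ord_\grp\Nr(1-\zeta)$.

\begin{thm}\label{thm:main}
For every order $\calO$ in $D$ and every $g\in\SG(\calO)$,
\[
t_g(\calO)=\frac1{\abs{\SG(\calO)}}\Big(t(\calO)+\sum_{K\in\scrK(\calO)}\chi_K(g)E_K(\calO)\Big).
\]
\end{thm}

\begin{proof}
The group $\Picent(\calO)=\calN(\wcO)/F^\times\wcO^\times$ contains $\whF^\times\wcO^\times/F^\times\wcO^\times\simeq\Cl(O_F)$, with quotient $\prod_\grp\Picent(\calO_\grp)$. Hence
\begin{equation}\label{eq:picent}
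\abs{\Picent(\calO)}=h(F)\prod_\grp\abs{\Picent(\calO_\grp)}.
\end{equation}
As in \cite[\S3]{LX}, we view $\Tp(\calO)$ as the set of orbits of $\Picent(\calO)$ acting on $\Cl(\calO)$ from the right. Let $S$ be a union of $\wcO^\times$-cosets in $\calN(\wcO)$, one from each class of $\Picent(\calO)$. Then $a_S(x)$ is the order of the stabilizer of the class of $x$. So for every character $\chi$ of $\SG(\calO)$,
\begin{equation}\label{eq:fourier}
\sum_g\chi(g)\,t_g(\calO)=T(\chi,S)/\abs{\Picent(\calO)}.
\end{equation}
For trivial $\chi$ the left side is $t(\calO)$. By Proposition~\ref{prop:trace}, the only other characters to consider are the $\chi_K$ with $K\subseteq\Sigma$ and $K\subset D$.

Each $F^\times$-coset in $\calN(\wcO)$ meets $S$ in exactly one $O_F^\times$-coset. Therefore
\[
T(\chi_K,S)=\frac{h(K)}{2w(K)}\sum_{\lambda\in(K\smallsetminus F)/F^\times}\widehat I(\lambda,\calN(\wcO)).
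\]
If $x^{-1}\lambda x\in\calN(\wcO)$, then $\lambda F^\times$ lies in the finite group $\calN(\calO_x)/F^\times$. By Hilbert's Theorem~90, the map $\lambda\mapsto\lambda/\bar\lambda$ identifies the torsion subgroup of $K^\times/F^\times$ with $\mu(K)$. So only the $\lambda_\zeta$ contribute.

For almost all $\grp$, the element $\lambda_\zeta$ is a unit that generates $O_{K_\grp}$, and $O_{K_\grp}\subset\calO_\grp\simeq\Mat_2(O_{F_\grp})$. At such a place only the identity double coset occurs in the local sum, because all embeddings of $O_{K_\grp}$ into $\calO_\grp$ are $\calO_\grp^\times$-conjugate \cite[Th\'eor\`eme~II.3.2]{Vigneras}. Hence the adelic sum factors:
\[
\widehat I(\lambda_\zeta,\calN(\wcO))=\prod_\grp\abs{\Picent(\calO_\grp)}\,\kappa_\grp(\lambda_\zeta).
\]
Together with \eqref{eq:picent}, this shows that \eqref{eq:fourier} for $\chi=\chi_K$ is given by the expression defining $E_K(\calO)$.

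Write $K=F(\sqrt\delta)$. By Corollary~\ref{cor:vanish}, this expression vanishes unless $D$ and $(\frac{-1,\delta}{F})$ are isomorphic at all finite places. Both algebras are totally definite, so this means that $K\in\scrK(\calO)$. Fourier inversion completes the proof.
\end{proof}

\begin{thm}\label{thm:div}
Let $\calO$ be any order in $D$, and let $c\in F^\times$ have negative norm. Then
\[
t_g(\calO)+t_{cg}(\calO)=\frac{2t(\calO)}{\abs{\SG(\calO)}}\qquad\text{for all }g\in\SG(\calO).
\]
In particular, $\abs{\SG(\calO)}$ divides $2t(\calO)$, and $\abs{\WSG(\calO)}$ divides $t(\calO)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, Lemma~\ref{lem:pair} applies to $b(g)=t_g(\calO)$. For the last assertion, note that $\WSG(\calO)$ is a quotient of $\SG(\calO)/\langle c\rangle$.
\end{proof}

An order with two spinor genera and odd type number appears in \cite[Example~5.2]{LX}. The factor $2$ is in fact needed for every possible number of spinor genera greater than one.

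\begin{prop}\label{prop:sharp}
For every $n\geq1$, the algebra $D=(\frac{-1,-7}{\Q})$ contains an order $\calO$ with $\abs{\SG(\calO)}=2^n$ and $t(\calO)\equiv2^{n-1}\pmod{2^n}$.
\end{prop}

\begin{proof}
Put $p_1\coloneqq7$ and $\pi_1\coloneqq-7$. For $2\leq i\leq n$, choose successively primes $\pi_i=p_i$ with
\[
p_i\equiv5\pmod8,\qquad p_i\equiv1\pmod{p_1\cdots p_{i-1}}.
\]
By quadratic reciprocity, $\pi_j$ is a square in $\Q_{p_i}$ whenever $j\neq i$. The only prime ramified in $D$ is $7$, so $D_{p_i}\simeq(\frac{\pi_i,-1}{\Q_{p_i}})$ for all $i$. Let $\calO$ be maximal away from the $p_i$, and let $\calO_{p_i}$ be the order of Example~\ref{ex:local} with $\pi=\pi_i$.

A character of $\SG(\calO)$ has order at most $2$ and is unramified at all primes other than the $p_i$. It therefore belongs to $\Q(\sqrt d)$, where $d$ is the product of a subset of the $\pi_i$. Conversely, the component at $p_i$ of any such character is either trivial or attached to $\Q_{p_i}(\sqrt{\pi_i})$. In both cases it kills the group \eqref{eq:ex-norm}. Hence $\abs{\SG(\calO)}=2^n$.

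Let $K=\Q(\sqrt d)\in\scrK(\calO)$. Then $7\mid d$ and $\mu(K)=\{\pm1\}$. If $p_i\mid d$ for some $i\geq2$, then $\kappa_{p_i}=0$ by Example~\ref{ex:local}(a), since $2$ is not a square modulo $p_i$.

There remains $K=\Q(\sqrt{-7})$, for which $h(K)=w(K)=1$. Example~\ref{ex:local} gives $\kappa_7=\pm1$ and $\kappa_{p_i}=(p_i-1)/2$ for $i\geq2$. Corollary~\ref{cor:max} gives $\kappa_2=2$, and $\kappa_p=\pm1$ at all other primes. By Theorem~\ref{thm:main},
\[
2^nt_\sg(\calO)=t(\calO)\pm\prod_{i=2}^n\frac{p_i-1}2.
\]
The product is an odd multiple of $2^{n-1}$.
\end{proof}

\begin{thm}\label{thm:equi}
The following conditions on $D$ are equivalent:
\begin{enumerate}[label=\upshape(\arabic*)]
\item for every order $\calO$ in $D$, all spinor genera in the genus of $\calO$ contain the same number of types;
\item $-1$ is not a square in $D$;
\item $D$ ramifies at a finite place $\grp$ with $-1\in F_\grp^{\times2}$.
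\end{enumerate}
When they hold, $\abs{\SG(\calO)}$ divides $t(\calO)$ for every order $\calO$ in $D$.
\end{thm}

\begin{proof}
Conditions (2) and (3) both say that $F(\sqrt{-1})$ does not embed into $D$. If they hold, then $\scrK(\calO)$ is always empty, and Theorem~\ref{thm:main} gives (1).

Suppose that (2) fails, so that $D\simeq(\frac{-1,\delta}{F})$ with $\delta$ totally negative. We may multiply $\delta$ by any rational prime congruent to $1$ modulo $4$, and this produces infinitely many fields $K=F(\sqrt\delta)$. Only finitely many quadratic extensions of $F$ contain a root of unity other than $\pm1$. So we may assume that $\mu(K)=\{\pm1\}$.

At each finite place ramified in $K/F$, choose $\calO_\grp$ by Proposition~\ref{prop:nonzero}. There is an order $\calO$ that has these completions and is maximal elsewhere. At the remaining places $-1$ is a local norm from $K$, so $D$ splits and Corollary~\ref{cor:max} applies. Thus $\kappa_\grp(\sqrt\delta)\neq0$ for all $\grp$.

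By Corollary~\ref{cor:vanish}, $\chi_K$ is trivial on $\Nr(\calN(\wcO))$. Hence $K\in\scrK(\calO)$ and $E_K(\calO)\neq0$. By Theorem~\ref{thm:main} and the linear independence of characters, $t_g(\calO)$ is not constant in $g$.
\end{proof}

We turn to Brandt matrices. The diagonal entry of $\grB(\calO,\grn)$ at $x\in\Cl(\calO)$ is the number of elements $\gamma\in\calO_x$ with $\Nr(\gamma)O_F=\grn$, taken modulo $\calO_x^\times$. For $g\in\SCl(\calO)$, let $\Tr_g\grB(\calO,\grn)$ be the sum of these entries over the classes $x$ with $\Nr x\in g$. For $\grn=O_F$, this is the number of ideal classes in the spinor class $g$. Part (1) below extends the spinor Eichler trace formula of \cite{XYtrace} to all orders.

\begin{thm}\label{thm:brandt}
Let $\calO$ be any order in $D$, and let $\grn\subseteq O_F$ be a nonzero ideal.
\begin{enumerate}[label=\upshape(\arabic*),leftmargin=*]
\item For every $g\in\SCl(\calO)$,
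\[
\abs{\SCl(\calO)}\Tr_g\grB(\calO,\grn)=\Tr\grB(\calO,\grn)+\sum_K\chi_K(g)\frac{h(K)}{2w(K)}\sum_\lambda\prod_\grp I(\lambda,\calO_\grp).
\]
Here $K=F(\sqrt\delta)$ runs over the CM-extensions with $\chi_K(\Nr\wcO^\times)=1$ and $D\simeq(\frac{-1,\delta}{F})$, and $\lambda$ runs over the classes in $(O_K\smallsetminus O_F)/O_F^\times$ with $\Nr(\lambda)O_F=\grn$.
\item $\abs{\SCl(\calO)}$ divides $2\Tr\grB(\calO,\grn)$, and $h(F)$ divides $\Tr\grB(\calO,\grn)$.
\item If $D$ ramifies at a finite place, then $h^+(F)$ divides $\Tr\grB(\calO,\grn)$. If $-1$ is not a square in $D$, then so does $\abs{\SCl(\calO)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $S$ be the set of $s\in\wcO\cap\whD^\times$ whose reduced norm generates $\grn\widehat O_F$. Then $a_S(x)$ is the diagonal entry at $x$. The sum defining $\widehat I(\lambda,S)$ is empty unless $\lambda\in O_K$ and $\Nr(\lambda)O_F=\grn$. In that case it factors as $\prod_\grp I(\lambda,\calO_\grp)$, as in the proof of Theorem~\ref{thm:main}. Now (1) follows from Proposition~\ref{prop:trace}, Corollary~\ref{cor:vanish}(2) and Fourier inversion.

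Part (2) follows from Lemma~\ref{lem:pair}, because $\Cl(O_F)$ is a quotient of $\SCl(\calO)/\langle c\rangle$.

For (3), average the identity in (1) over the kernel of $\SCl(\calO)\to\Cl^+(O_F)$. The left side becomes an integer multiple of $h^+(F)$. On the right, a field $K$ survives only if $K/F$ is unramified at all finite places. But then $D\simeq(\frac{-1,\delta}{F})$ splits at all finite places, contrary to the hypothesis. Finally, if $-1$ is not a square in $D$, the sum over $K$ in (1) is empty.
\end{proof}

The factor $2$ in (2) is also needed. The maximal orders of \cite[Example~5.2]{LX} have $h(\calO)=69$ and $\abs{\SCl(\calO)}=h^+(F)=6$.

\section{Application to ternary quadratic lattices}\label{sec:ternary}

Let $L$ be an $O_F$-lattice of full rank in a totally positive definite ternary quadratic space $V$ over $F$. Write $h(L)$ and $g(L)$ for the numbers of classes and of spinor genera in the genus of $L$, and $h_\sg(L)$ for the number of classes in its spinor genus. Scaling the form changes none of these numbers. So we may assume that $V=(D^0,\Nr)$, where $D$ is the even Clifford algebra of $V$.

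Conjugation identifies $D^\times/F^\times$ with $\SO(V)$, both globally and locally, and the reduced norm corresponds to the spinor norm. Since $-1$ is an improper isometry of every ternary lattice, classes and spinor genera may be defined with $\SO(V)$.

For a sufficiently divisible integer $m\geq1$, the lattice $\calO_L\coloneqq O_F+mL$ is an order with $\calO_L\cap D^0=mL$. Its adelic normalizer is the stabilizer of $\widehat L$ in $\whD^\times$. The double coset descriptions now give
\[
h(L)=t(\calO_L),\qquad h_\sg(L)=t_\sg(\calO_L),\qquad g(L)=\abs{\SG(\calO_L)}.
\]
The results of Section~\ref{sec:main} thus extend \cite[Theorem~6.3]{LX} to all lattices.

\begin{thm}
Let $L$ be any totally positive definite ternary $O_F$-lattice.
\begin{enumerate}[label=\upshape(\arabic*)]
\item The number $h_\sg(L)$ is given by Theorem~\ref{thm:intro-main} applied to $\calO_L$.
\item The number $g(L)$ of spinor genera divides $2h(L)$.
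\item If $L_\grp$ is anisotropic at a finite place $\grp$ with $-1\in F_\grp^{\times2}$, then $h(L)=g(L)h_\sg(L)$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorems~\ref{thm:main}, \ref{thm:div} and~\ref{thm:equi} to $\calO_L$. For (3), recall that $V_\grp$ is anisotropic exactly when $D$ ramifies at $\grp$.
\end{proof}

\end{document}
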